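\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\SGcl}{\mathrm{SG}_{\mathrm{cl}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Bt}{\widetilde{\mathcal{B}}}
\newcommand{\Wt}{\widetilde{\mathcal{W}}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\Cpt}{\widetilde{\mathcal{C}}_\varphi}
\newcommand{\lpt}{\tilde{\lambda}_\varphi}

\begin{document}

\title[Parametrizing $\SG$-Lagrangians]
{A short proof of the parametrization theorem\\ for $\SG$-Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

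\begin{abstract}
We give a short proof of the theorem of Coriasco and Schulz that every
$\SG$-Lagrangian in the boundary of $\BB^d\times\BB^d$ is locally
parametrized, also at the corner, by a non-degenerate $\SG$-classical phase
function. We take the covariable as phase variable and make the Lagrangian
its own critical set. The phase function is a quadratic expression in local
equations of the Lagrangian. It contains one real parameter, of which at most
$d$ values have to be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

H\"ormander's theory of Fourier integral operators \cite{Ho} rests on a
correspondence between phase functions and Lagrangian submanifolds. A
non-degenerate phase function $\varphi(x,\theta)$, homogeneous of degree one
in $\theta$, generates the conic Lagrangian
\[
 \Lambda_\varphi=\{(x,\nabla_x\varphi(x,\theta)) :
 \nabla_\theta\varphi(x,\theta)=0\},
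\]
and every conic Lagrangian is locally of this form.

On $\RR^d$ one also wants to describe oscillations as $|x|\to\infty$. This is
done by the $\SG$-calculus of Parenti \cite{Pa} and Cordes \cite{Cor}, and by
the scattering calculus of Melrose \cite{Me}. Phase space is then compactified
to a product of balls $\BB^d\times\BB^d$, whose boundary has two faces.
H\"ormander's Lagrangians lie in the face $|\xi|=\infty$, and the Legendrians
of Melrose and Zworski \cite{MZ} in the face $|x|=\infty$. Coriasco and Schulz
\cite{CS,CS17} introduced \emph{$\SG$-Lagrangians}, which have one piece in
each face, the two pieces meeting in the corner. Their main result,
\cite[Theorem~4.1]{CS}, is that both pieces are locally parametrized by a
single non-degenerate $\SG$-classical phase function. The theory was carried
over to asymptotically Euclidean manifolds in \cite{CDS}, and Contini
\cite{Con} obtained a parallel result for graphs of scattering canonical
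transformations.

The proof in \cite{CS} follows the classical method of mixed coordinates. One
needs a splitting $x=(x',x'')$, $\xi=(\xi',\xi'')$ such that both pieces are
graphs over $(x'',\xi')$ up to the corner. One transfers these graphs from the
balls to cones and forms a different homogeneous phase function for each face.
These two functions are shown to be polyhomogeneous, compared at the corner
and glued, and their critical sets are then computed.

Here we prescribe the critical set in advance. We take $\theta=\xi$ and look
for a function on phase space whose differential equals $\xi\cdot dx$ at the
points of the Lagrangian. If $g=(g_1,\dots,g_d)$ are local equations of the
Lagrangian, such a function is
\begin{equation}\label{eq:phase}
 \varphi_t=h+\mu\cdot g+\frac t2\,\jap{x}\jap{\xi}\,|g|^2,\qquad t\in\RR,
\end{equation}
where $h$ is a primitive of $\xi\cdot dx$ on the Lagrangian and $\mu$ is a
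vector of Lagrange multipliers. The symmetry of the Hessian shows that
$\varphi_t$ is non-degenerate for all but $d$ values of $t$. No splitting of
the canonical variables is needed. Each term of \eqref{eq:phase} is a
classical symbol by construction, so there are no homogeneous phase functions
to be matched and glued. The proof uses only Taylor's formula, the inverse
function theorem and linear algebra. From \cite{CS} we take only definitions.

These ideas have antecedents in the setting without corners. Constructing a
generating function as a germ along a prescribed critical manifold is in the
spirit of Lees \cite{Le}, Giroux \cite{Gi} and Latour \cite{La}; see
\cite{CoSh} for a recent account. Laptev, Safarov and Vassiliev \cite{LSV}
secure non-degeneracy by a quadratic term with an imaginary coefficient, and
the last term of \eqref{eq:phase} is a real, local variant of that device.

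Our construction always uses $d$ phase variables. The theorem leaves this
number free, but mixed coordinates may give a smaller one. The equivalence of
two parametrizations, \cite[Theorem~4.2]{CS}, is a separate question which we
do not discuss.

Section~\ref{sec:prel} sets up classical $\SG$-symbols and their principal
symbols. Section~\ref{sec:subm} recalls phase functions and $\SG$-Lagrangians
and provides the equations $g$. The theorem is stated and proved in
Section~\ref{sec:param}. The Appendix compares our convention on submanifolds
with that of \cite{CS}.

\section{Preliminaries on $\SG$-symbols}\label{sec:prel}

\subsection{The compactification}
Let $\BB^d$ be the closed unit ball. We identify $\RR^d$ with its interior
$(\BB^d)^o$ by a diffeomorphism $\iota$ with $\iota(0)=0$ and
\[
 \iota(x)=\frac{x}{|x|}\Big(1-\frac1{|x|}\Big)\qquad\text{for }|x|>3 .
\]
Write $\jap{x}=(1+|x|^2)^{1/2}$. For $(x,\theta)\in\RR^d\times\RR^s$, the
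functions $\rho_e=\jap{x}^{-1}$ and $\rho_\psi=\jap{\theta}^{-1}$ extend to
boundary defining functions on $\BB^d\times\BB^s$, and $\rho_ex$,
$\rho_\psi\theta$ extend smoothly. The boundary $\Bt$ of $\BB^d\times\BB^s$
consists of the three \emph{strata}
\[
 \Bt^e=\Sph^{d-1}\times(\BB^s)^o,\qquad
 \Bt^\psi=(\BB^d)^o\times\Sph^{s-1},\qquad
 \Bt^{\psi e}=\Sph^{d-1}\times\Sph^{s-1}.
\]
A bullet $\bullet$ stands for any of the labels $e,\psi,\psi e$. For phase
space, where $s=d$, we write $\xi$, $\Wt$, $\Wt^\bullet$ in place of $\theta$,
$\Bt$, $\Bt^\bullet$.

Since $\iota(x/a)=\frac{x}{|x|}(1-\frac{a}{|x|})$ for $|x|>3a>0$, the map
\[
 \pi(a,x,b,\theta)=\big(\iota(x/a),\iota(\theta/b)\big)
\]
extends smoothly to the set where $a,b\ge0$, $(a,x)\neq0$ and
$(b,\theta)\neq0$. Fixing $(a,b)=(0,1)$, $(1,0)$, $(0,0)$, respectively, we
obtain the maps
\[
 \pi^e=\Big(\frac{x}{|x|},\iota(\theta)\Big),\qquad
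 \pi^\psi=\Big(\iota(x),\frac{\theta}{|\theta|}\Big),\qquad
 \pi^{\psi e}=\Big(\frac{x}{|x|},\frac{\theta}{|\theta|}\Big).
\]
Each $\pi^\bullet$ is a submersion of an open subset of $\RR^d\times\RR^s$
onto $\Bt^\bullet$.

\subsection{Classical symbols and principal symbols}
All functions are real, and smooth means smooth up to the boundary.

\begin{defn}
For an open set $V\subset\BB^d\times\BB^s$, the space of \emph{classical
$\SG$-symbols} of order $(m,n)$ on $V$ is
$\SGcl^{m,n}(V)=\rho_e^{-m}\rho_\psi^{-n}C^\infty(V)$.
\end{defn}

This is the form in which symbols appear in \cite[Theorem~4.1]{CS}. We shall
not need the equivalent description by asymptotic expansions, for which see
\cite{ES}. For $u=\rho_e^{-m}\rho_\psi^{-n}f\in\SGcl^{m,n}(V)$, the function
\begin{equation}\label{eq:hom}
 \hat u(a,x,b,\theta):=a^mb^n\,u(x/a,\theta/b)
 =|(a,x)|^m\,|(b,\theta)|^n\,f(\pi(a,x,b,\theta))
\end{equation}
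is smooth on $\pi^{-1}(V)$. Its values at $(a,b)=(0,1)$, $(1,0)$, $(0,0)$ are
the \emph{principal symbols} $u^e$, $u^\psi$, $u^{\psi e}$ of order $(m,n)$.
Thus $u^\bullet$ is an ordinary smooth function of $z=(x,\theta)$ on the open
set $(\pi^\bullet)^{-1}(V)$. For instance, $x_j\in\SGcl^{1,0}$ and
$\theta_j\in\SGcl^{0,1}$ are their own principal symbols, and
$u^\bullet=u\circ\pi^\bullet$ for order $(0,0)$. The next lemma is standard.

\begin{lem}\label{lem:symb}
Let $u=\rho_e^{-m}\rho_\psi^{-n}f\in\SGcl^{m,n}(V)$, possibly vector-valued.
\begin{enumerate}
\item We have $\partial_{x_j}u\in\SGcl^{m-1,n}(V)$ and
$\partial_{\theta_j}u\in\SGcl^{m,n-1}(V)$. Taking principal symbols commutes
with these derivatives and with products.
\item We have $u^\bullet(z)=0$ if and only if $f(\pi^\bullet(z))=0$. In that
case the rank of $du^\bullet$ at $z$ equals the rank of
$d(f|_{\Bt^\bullet})$ at $\pi^\bullet(z)$.
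\end{enumerate}
\end{lem}

\begin{proof}
Since $f=\hat u(\rho_e,\rho_ex,\rho_\psi,\rho_\psi\theta)$, the smoothness of
$\hat u$ characterizes $\SGcl^{m,n}(V)$. The map $u\mapsto\hat u$ commutes
with derivatives and products, which gives (1). By \eqref{eq:hom}, $u^\bullet$
is $f\circ\pi^\bullet$ times a smooth positive function. This gives (2),
because $\pi^\bullet$ is a submersion.
\end{proof}

\section{Phase functions and $\SG$-Lagrangians}\label{sec:subm}

\subsection{Non-degenerate phase functions}
We recall the notions of \cite[Subsections 2.3 and 3.1]{CS}. They do not
depend on the choice of boundary defining functions.

\begin{defn}\label{def:phase}
Let $\varphi\in\SGcl^{1,1}(V)$, so that $\rho_\psi\nabla_x\varphi$ and
$\rho_e\nabla_\theta\varphi$ are smooth on $V$. The \emph{critical set} of
$\varphi$ is
\[
 \Cpt=\{q\in V\cap\Bt : (\rho_e\nabla_\theta\varphi)(q)=0\}.
\]
We call $\varphi$ a \emph{phase function} if $\rho_\psi\nabla_x\varphi$ has no
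zero on $\Cpt$. It is \emph{non-degenerate} if, at every $q\in\Cpt$, the
restriction of $\rho_e\nabla_\theta\varphi$ to the stratum containing $q$ has
a differential of rank $s$.
\end{defn}

The condition for a phase function says that
$\jap{x}^2|\nabla_x\varphi|^2+\jap{\theta}^2|\nabla_\theta\varphi|^2$ is
elliptic of order $(2,2)$ on $V\cap\Bt$. It ensures that the limit
\[
 \lpt(q)=\lim_{(x,\theta)\to q}\big(x,\nabla_x\varphi(x,\theta)\big),
 \qquad q\in\Cpt,
\]
exists in $\BB^d\times\BB^d$. The set \emph{parametrized} by $\varphi$ is
$\lpt(\Cpt)$.

\subsection{$\SG$-Lagrangians and their local equations}
The following definition is that of \cite[Subsection~3.3]{CS}. We spell out
the transversality to the corner, which there is contained in the notion of
submanifold; see the Appendix.

\begin{defn}\label{def:lagr}
An \emph{$\SG$-Lagrangian} is a union $\Lt=\Lt^e\cup\Lt^\psi$ of two closed,
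embedded, $(d-1)$-dimensional submanifolds with boundary of
$\BB^d\times\BB^d$ with the following properties.
\begin{enumerate}
\item The interior of $\Lt^e$ lies in $\Wt^e\setminus(\Sph^{d-1}\times\{0\})$,
and that of $\Lt^\psi$ in $\Wt^\psi$.
\item $\Lt^{\psi e}:=\Lt^e\cap\Lt^\psi=\partial\Lt^e=\partial\Lt^\psi$ lies in
$\Wt^{\psi e}$, and at its points $d(\rho_\psi|_{\Lt^e})\neq0$ and
$d(\rho_e|_{\Lt^\psi})\neq0$. In particular, the intersection is clean.
\item Set $\Lambda^\bullet=(\pi^\bullet)^{-1}(\Lt)$. The form $x\cdot d\xi$
pulls back to zero on $\Lambda^e$ and $\Lambda^{\psi e}$, and the form
$\xi\cdot dx$ pulls back to zero on $\Lambda^\psi$ and $\Lambda^{\psi e}$.
\item The \emph{conormality condition} $x\cdot\xi=0$ holds on
$\Lambda^{\psi e}$.
\end{enumerate}
Any of the sets $\Lt^\bullet$ may be empty.
\end{defn}

The next lemma uses only (1) and (2), so it involves no symplectic geometry.

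\begin{lem}\label{lem:eq}
Every $p\in\Lt$ is the centre of a chart $U$ of $\BB^d\times\BB^d$ whose
coordinates include those of $\rho_e,\rho_\psi$ that vanish at $p$, and $d$
further functions $g=(g_1,\dots,g_d)$ with
\[
 \Lt\cap U=\{q\in U\cap\Wt : g(q)=0\}.
\]
If $p$ is not in the corner, $U$ may be chosen to meet only one stratum.
\end{lem}

\begin{proof}
Away from the corner, $\Lt$ is a submanifold of codimension $d$ of a face, and
the claim is clear. If $p\in\Lt^{\psi e}$, choose coordinates
$(\rho_e,\rho_\psi,\zeta',\zeta'')$ centred at $p$, with $\zeta'\in\RR^{d-2}$
and $\zeta''\in\RR^d$, such that $\Lt^{\psi e}$ is given in the corner by
$\zeta''=0$. By (2) and the inverse function theorem, near $p$ we have
\[
 \Lt^e=\{\rho_e=0,\ \zeta''=Z^e(\rho_\psi,\zeta')\},\qquad
 \Lt^\psi=\{\rho_\psi=0,\ \zeta''=Z^\psi(\rho_e,\zeta')\},
\]
where $Z^e$, $Z^\psi$ are smooth and $Z^e(0,\zeta')=Z^\psi(0,\zeta')=0$.
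Replace $\zeta''$ by
$g=\zeta''-Z^e(\rho_\psi,\zeta')-Z^\psi(\rho_e,\zeta')$.
\end{proof}

\section{The parametrization theorem}\label{sec:param}

The first assertion below is \cite[Theorem~4.1]{CS}. We prove it in the more
precise form given by the second.

\begin{thm}\label{thm:main}
Let $\Lt$ be an $\SG$-Lagrangian and $p\in\Lt$. There are a neighbourhood $U$
of $p$ in $\BB^d\times\BB^d$, an open set $V\subset\BB^d\times\BB^s$ and a
non-degenerate phase function $\varphi\in\SGcl^{1,1}(V)$ such that
\[
 \Lt\cap U=\lpt(\Cpt).
\]
One can arrange that $s=d$, $V=U$, $\Cpt=\Lt\cap U$, and that $\lpt$ is the
identity on this set.
\end{thm}

\begin{proof}
Take $U$ and $g$ from Lemma~\ref{lem:eq}. We shrink $U$ when necessary, always
keeping it a box in the chart. We write $\nabla=(\nabla_x,\nabla_\xi)$, and
$\Lambda^\bullet$ now denotes the part of that cone which lies over $U$. Thus
$\Lambda^\bullet\subset\RR^{2d}$ is the zero set of the submersion
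$g^\bullet=g\circ\pi^\bullet$.

\smallskip
\emph{Step 1. A primitive of $\xi\cdot dx$.}
There is $h\in\SGcl^{1,1}(U)$ with
\begin{equation}\label{eq:h}
 h^e=x\cdot\xi\ \text{ on }\Lambda^e,\qquad
 h^\psi=0\ \text{ on }\Lambda^\psi,\qquad
 h^{\psi e}=0\ \text{ on }\Lambda^{\psi e}.
\end{equation}
For $p\in\Wt^e$ take $h=x\cdot\xi$, and for $p\in\Wt^\psi$ take $h=0$. Suppose
that $p$ is in the corner. By conormality, the smooth function
$f=\rho_e\rho_\psi\,x\cdot\xi$ vanishes where $\rho_e$, $\rho_\psi$ and $g$
all vanish. Taylor's formula gives
\[
 f=\rho_ef_1+\rho_\psi f_2+g\cdot f_3
\]
with smooth coefficients, and we take $h=f_2/\rho_e$. Then
$\rho_e\rho_\psi h=\rho_\psi f_2$ equals $f$ on $\Lt^e$ and vanishes on
$\Lt^\psi$. By Lemma~\ref{lem:symb}(2), this is \eqref{eq:h}.

By \eqref{eq:h}, the form $\xi\cdot dx-dh^\bullet$ pulls back to
$-x\cdot d\xi$ on $\Lambda^e$, and to $\xi\cdot dx$ on $\Lambda^\psi$ and
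$\Lambda^{\psi e}$. In each case it therefore annihilates
$T\Lambda^\bullet=\ker dg^\bullet$. So at every point of $\Lambda^\bullet$
there is a vector $\nu\in\RR^d$ with
\begin{equation}\label{eq:nu}
 (\xi,0)-\nabla h^\bullet=\sum_{j=1}^d\nu_j\nabla g_j^\bullet .
\end{equation}

\smallskip
\emph{Step 2. The multipliers.}
Let $D$ be the $2d\times2d$ matrix
$\operatorname{diag}(\jap{x}I_d,\jap{\xi}I_d)$, and put
\[
 G=D\,(\nabla g_1,\dots,\nabla g_d),\qquad
 \beta=D\big((\xi,0)-\nabla h\big).
\]
By Lemma~\ref{lem:symb}(1), the $2d\times d$ matrix $G$ is smooth on $U$ and
the entries of $\beta$ lie in $\SGcl^{1,1}(U)$. The matrix
$G\circ\pi^\bullet=D^\bullet(\nabla g_1^\bullet,\dots,\nabla g_d^\bullet)$ has
rank $d$, since $D^\bullet$ is diagonal with positive entries. Hence $G$ has
rank $d$ at $p$ and, after shrinking, on $U$. The vector
\[
 \mu=(G^TG)^{-1}G^T\beta
\]
then has entries in $\SGcl^{1,1}(U)$. Equation \eqref{eq:nu} says that
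$\beta^\bullet=G^\bullet\nu$, so $\mu^\bullet=\nu$ on $\Lambda^\bullet$. Set
\[
 \varphi_t=h+\mu\cdot g+\frac t2\,\jap{x}\jap{\xi}\,|g|^2\in\SGcl^{1,1}(U).
\]
As $g^\bullet$ vanishes on $\Lambda^\bullet$, \eqref{eq:nu} now reads
\begin{equation}\label{eq:jet}
 \nabla\varphi_t^\bullet=(\xi,0)\quad\text{on }\Lambda^\bullet,
 \qquad\text{for all }t\in\RR\text{ and all }\bullet\in\{e,\psi,\psi e\}.
\end{equation}

\smallskip
\emph{Step 3. The choice of $t$.}
In this step $\bullet$ is the label of the stratum containing $p$. Fix
$z\in\Lambda^\bullet$ with $\pi^\bullet(z)=p$, and let $A=dg^\bullet(z)$. The
Hessian of $\varphi_t^\bullet$ at $z$ is the symmetric matrix
\[
 H_t=H_0+ct\,A^TA,\qquad c=(\jap{x}\jap{\xi})^\bullet(z)>0.
\]
Its last $d$ rows form the differential of $\nabla_\xi\varphi_t^\bullet$ at
$z$. Call $t$ \emph{exceptional} if these rows are dependent, that is, if
$H_tw=0$ for some $w=(0,v)\neq0$.

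Such a vector satisfies $Aw\neq0$. Otherwise $w$ would be tangent to
$\Lambda^\bullet$, and differentiating \eqref{eq:jet} along $w$ would give
$H_tw=(v,0)\neq0$. Moreover, if $t\neq t'$ are exceptional, with vectors $w$
and $w'$, then
\[
 0=w'\cdot H_tw-w\cdot H_{t'}w'=c\,(t-t')\,Aw\cdot Aw'.
\]
Distinct exceptional values thus give mutually orthogonal non-zero vectors in
$\RR^d$, so there are at most $d$ of them. Fix any other $t$ and put
$\varphi=\varphi_t$.

\smallskip
\emph{Step 4. Conclusion.}
By \eqref{eq:jet} and Lemma~\ref{lem:symb}, the smooth maps
\[
 F=\rho_e\nabla_\xi\varphi\qquad\text{and}\qquad
 R=\rho_\psi(\nabla_x\varphi-\xi)
\]
vanish on $\Lt\cap U$. Taylor's formula in the coordinates $g$ gives
\[
 F=Mg\quad\text{on }U\cap\Wt,
\]
with a smooth $d\times d$ matrix $M$. By Step~3 and Lemma~\ref{lem:symb}(2),
the restriction of $F$ to the stratum containing $p$ has rank $d$ at $p$.
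Hence $M$ is invertible at $p$ and, after shrinking, on $U$. It follows that
$\Cpt=\Lt\cap U$. At each point of this set we have $dF=M\,dg$ along the
stratum, and this has rank $d$, as non-degeneracy requires.

Since $R$ vanishes on $\Cpt$, we have
$\rho_\psi\nabla_x\varphi=\rho_\psi\xi$ there. This is non-zero by
Definition~\ref{def:lagr}(1), so $\varphi$ is a phase function. For the same
reason, $\nabla_x\varphi=\xi+o(\jap{\xi})$ as $(x,\xi)\to q\in\Cpt$. Thus
$(x,\nabla_x\varphi)$ also tends to $q$, which means that $\lpt(q)=q$.
\end{proof}

\begin{rem}
The quadratic term cannot be omitted. For $d=1$, $\Lambda^e=\{x>0,\ \xi=1\}$
and $g=\xi-1$, the construction gives $h=x\xi$, $\mu=-x$ and
$\varphi_t=x+\frac t2\jap{x}\jap{\xi}(\xi-1)^2$. Here $t=0$ is exceptional.
\end{rem}

\begin{rem}
As in \cite[Theorem~4.1]{CS}, the phase function above is defined locally.
Near $p$ it coincides with a phase function defined on all of
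$\RR^d\times\RR^d$. To see this, let $K\subset U$ be a compact neighbourhood
of $p$. Choose $f_0,\kappa\in C^\infty(\BB^d\times\BB^d)$ with
$f_0=\rho_e\rho_\psi\varphi$ near $K$ and $\kappa^{-1}(0)=K$. By Sard's
theorem, some $\tau\in\RR$ is a regular value of $f_0/\kappa^2$ on each
$\Wt^\bullet\setminus K$. Put $\phi=(f_0-\tau\kappa^2)/(\rho_e\rho_\psi)$.
Over $K$ we have $\phi=\varphi$ and
$\nabla\phi^\bullet=\nabla\varphi^\bullet\neq0$. Elsewhere, a zero of
$\nabla\phi^\bullet$ would also be a zero of $\phi^\bullet$, by Euler's
identity. Lemma~\ref{lem:symb}(2) and the choice of $\tau$ exclude this, so
$\phi$ is a phase function on $\BB^d\times\BB^d$.
\end{rem}

\appendix
\section{Submanifolds at the corner}

In \cite[Appendix]{CS}, a submanifold of a manifold with corners is a subset
which, in a suitable chart centred at any of its points, is an open piece of a
quadrant in a linear subspace. We check that this implies the transversality
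stated in Definition~\ref{def:lagr}(2), so that we have added no hypothesis.

Take such a chart for $\Lt^e$ at $p\in\Lt^{\psi e}$, and let $E=T_p\Lt^e$ be
the subspace. The function $\rho_\psi$ is a smooth positive multiple of one of
the boundary coordinates $\ell$ of the chart. If $d\rho_\psi(p)$ vanished on
$E$, then so would the linear function $\ell$. Near $p$, the manifold $\Lt^e$
would then lie in $\{\rho_\psi=0\}$. This is impossible, because its interior
lies in $\Wt^e$. The same argument applies to $\Lt^\psi$ and $\rho_e$.

\end{document}
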